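\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\e}{\varepsilon}
\newcommand{\Kb}{\overline K}

\begin{document}
\title[The Kurosh problem over ample fields]{On the Kurosh problem for
central division algebras over ample and Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a countable ample field of characteristic zero, for example
a Henselian one, and let $\Lambda$ be a division algebra that is an
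infinite tensor product of finite-dimensional central $K$-algebras of
degree $>1$. We embed $\Lambda$ in an algebraic central division
$K$-algebra which has the same finite-dimensional subalgebras as
$\Lambda$, but is not locally finite-dimensional. This gives a complete
solution of the Kurosh problem for central division algebras over
countable Henselian fields with algebraically closed residue fields of
characteristic zero. We also answer a question of Chipchakov by showing
that the maximal $q$-extension of any field of characteristic $q>0$ has
absolute Brauer $q$-dimension zero.
\end{abstract}

\maketitle

\section{\bf Introduction}

Algebras in this paper are associative and unital, and subalgebras and
homomorphisms respect units. We write $\mathbb P$ for the set of primes.
Given a field $E$ and $p\in\mathbb P$, we denote by $\Br(E)_p$ the
$p$-component of the Brauer group $\Br(E)$, by $E(p)$ the maximal Galois
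$p$-extension of $E$, and by $d(E)$ the class of finite-dimensional
central division $E$-algebras. The absolute Brauer $p$-dimension
$\abrd_p(E)$ is the least $n\le\infty$ such that the index of every
$p$-primary Brauer class over a finite separable extension of $E$
divides the $n$-th power of its exponent. An $E$-algebra is locally
finite-dimensional (LFD) if its finitely generated subalgebras are
finite-dimensional.

Kurosh \cite{Ku} asked whether algebraic division algebras are LFD.
Counterexamples have recently been constructed in \cite{O} and \cite{Kh},
over centres that are produced by the construction itself. This paper
studies the problem over a centre given in advance. It shows, for
instance, that the field of algebraic $p$-adic numbers is the centre of
an infinite-dimensional algebraic division algebra with two generators.
The same holds for the Henselization at $t$ of $k(t)$, for every number
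field $k$.

Recall that a field $K$ is \emph{ample}, or large, if $X(K)$ is Zariski
dense in $X$ whenever $X$ is an irreducible $K$-variety with a smooth
$K$-point. Fields with a nontrivial Henselian valuation are ample
(see \cite{Pop}).

\section{\bf Background and motivation}

An algebraic algebra is of linearly bounded degree (LBD) if the degrees
of its elements are bounded on each finite-dimensional subspace. By
Amitsur's theorem \cite{Am}, this is automatic over an uncountable field.
Chipchakov has developed a structure theory for central division
LBD-algebras and LFD-algebras in \cite{Ch1,Ch2,Ch3}. It is organized
around the following conjecture, stated in \cite[Sect.~2]{Ch1}.

\begin{conj}\label{conj}
Let $K$ be a virtually perfect field with $\abrd_p(K)<\infty$ for all
$p\in\mathbb P$, and let $R$ be an algebraic central division
$K$-algebra. Then $R$ has a subalgebra
$\widetilde R=\otimes_{p\in\mathbb P}R_p$, with $R_p\in d(K)$ of degree
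$p^{k(p)}$, such that:

{\rm (a)} every {\rm LFD}-subalgebra of $R$ of at most countable
dimension embeds in $\widetilde R$;

{\rm (b)} the centralizer of $\widetilde R$ in $R$ is $K$;

{\rm (c)} $p^{k(p)}$ is the largest power of $p$ dividing the degree of
an element of $R$.
\end{conj}

The main results of \cite{Ch1} prove the conjecture over certain higher
local fields, and for LBD-algebras over Henselian fields of equal
characteristic whose residue fields are of arithmetic type. If $R$ is LFD
of countable dimension, then it is isomorphic to $\widetilde R$. One would
therefore like to know whether algebras that are not LFD exist over
fields of this kind, and if so, which algebras $\widetilde R$ can be
attached to them.

The examples of \cite[Theorem~1.1]{O} and \cite[Theorem~D]{Kh} do not
decide this. Both are limits in which one polynomial relation is imposed
at a time, on representations in division algebras of growing degree.
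Both allow the ground field to grow at every step, and neither bounds
the Brauer dimensions of the resulting centre.

A second question is raised at the beginning of \cite[Sect.~6]{Ch1}: is
$\abrd_q(\Phi(q))=0$ for every field $\Phi$ of characteristic $q>0$? The
Henselian case is proved in \cite[Lemma~6.3]{Ch1}, and it is one of the
main ingredients of that paper.

\section{\bf Statements of the main results}

Our first result keeps the ground field fixed, and prescribes all
finite-dimensional subalgebras of the algebra to be constructed.

\begin{theo}\label{theoA}
Let $K$ be a countable ample field of characteristic zero. Let
$E_i\in d(K)$, $i\in\mathbb N$, be algebras of degree $>1$ such that
$\Lambda=\otimes_{i}E_i$ is a division algebra. Then there is an algebraic
central division $K$-algebra $R$ with the following properties:

{\rm (a)} $\Lambda$ is a subalgebra of $R$;

{\rm (b)} every finite-dimensional subalgebra of $R$ embeds in $\Lambda$;

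{\rm (c)} there are $x,y\in R$ which generate an infinite-dimensional
subalgebra $R_0$, and the centralizer of $R_0$ in $R$ is $K$.

\noindent In particular, $R_0$ is an infinite-dimensional algebraic
division algebra with two generators and centre exactly $K$.
\end{theo}

It follows that every infinite-dimensional primary tensor product is the
algebra $\widetilde R$ of a counterexample to the Kurosh problem.

\begin{coro}\label{coroA}
Let $K$ be as in Theorem \ref{theoA}, and let $R_p\in d(K)$,
$p\in\mathbb P$, be algebras of $p$-power degrees, infinitely many of them
different from $K$. Then there is an algebraic central division
$K$-algebra $R$ which is not {\rm LFD}, and which satisfies the conclusion
of Conjecture \ref{conj} with $\widetilde R=\otimes_pR_p$.
\end{coro}

The corollary applies whenever $\Br(K)_p\ne0$ for infinitely many $p$.
This covers the two examples in the Introduction, the second of which
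satisfies the hypotheses imposed on the ground field in
\cite[Theorem~3.2]{Ch1}. For the following class of fields, the condition
of Theorem \ref{theoA} is also necessary.

\begin{theo}\label{theoB}
Let $(K,v)$ be a countable Henselian field with an algebraically closed
residue field of characteristic zero, and put
$\tau(p)=\dim_{\mathbb F_p}v(K)/pv(K)$. The following are equivalent:

{\rm (a)} every algebraic central division $K$-algebra is {\rm LFD};

{\rm (b)} every algebraic central division $K$-algebra is
finite-dimensional;

{\rm (c)} $\tau(p)$ is finite for all $p$, and $\tau(p)\le1$ for all but
finitely many $p$.

\noindent The implication {\rm (c)}$\Rightarrow${\rm (b)} holds without
the countability assumption.
\end{theo}

Our last result answers the second question of Section 2. In
characteristic $q$, we write $[a,c)_L$ for the $L$-algebra with generators
$\xi,\eta$ and relations $\xi^q-\xi=a$, $\eta^q=c$,
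$\eta\xi\eta^{-1}=\xi+1$.

\begin{theo}\label{theoC}
Let $\Phi$ be a field of characteristic $q>0$. If $L/\Phi$ is a finite
separable extension, then the $q$-torsion of $\Br(L)$ is generated by the
classes of $[a,c)_L$ with $a\in\Phi$ and $c\in L^*$. Moreover,
$\Br(L')_q=0$ for every algebraic extension $L'$ of $\Phi(q)$, so that
$\abrd_q(\Phi(q))=0$.
\end{theo}

For $q=2$, the last assertion is closely related to the work of Aravire
and Baeza \cite{AB} on the $\nu$-invariant under finite extensions.

Two central problems of \cite{Ch1} are not settled here. We do not decide
the Kurosh problem over uncountable fields, and we neither prove nor
disprove Conjecture \ref{conj} for arbitrary algebraic algebras over
countable fields.

The proof of Theorem \ref{theoA} is independent of the theorems of
\cite{O} and \cite{Kh}, but it borrows ideas from both papers. Imposing
one relation at a time, stabilizing eigenvalue multiplicities and grouping
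linked eigenvalues are ideas of \cite{O}. Recording the state of the
construction by quadratic tangent cones of large rank is an idea of
\cite{Kh}, and Lemma \ref{cone} is essentially \cite[Lemma~6.1]{Kh}. The
main new point is Lemma \ref{height}. It allows one to impose the minimal
polynomial of an element at a general $K$-rational representation, so that
no extension of $K$ is needed.

The paper is organized as follows. Section 4 contains the linear algebra.
Section 5 introduces admissible representations, which are the objects of
our induction, and Section 6 studies eigenvalues at their general
deformations. Section 7 proves the inductive step. Theorems \ref{theoA}
and \ref{theoB} are deduced in Section 8, and Theorem \ref{theoC} is
proved in Section 9.

In Sections 4--8 all fields have characteristic zero. ``General'' means
lying in a suitable dense open subset. Linear and bilinear forms on a
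vector space $V$ are extended to $V\otimes E$, for an algebra $E$, by
$\lambda(u\otimes a)=\lambda(u)a$ and
$\beta(u\otimes a,u'\otimes a')=\beta(u,u')aa'$. We write $M_m$ for the
algebra of $m\times m$ matrices over the field in use. Standard facts on
simple algebras can be found in \cite{He}.

\section{\bf Preliminaries on systems of bilinear forms}

Let $\beta_1,\dots,\beta_r$ be bilinear forms on a finite-dimensional
space $V$. We say that they have \emph{rank at least} $\rho$ if every
nontrivial linear combination of them, over an algebraic closure, has rank
$\ge\rho$. This condition is empty when $r=0$. Restriction to a subspace
of codimension $e$ lowers ranks by at most $2e$. If the forms are
alternating, then $\beta_a(Z,Z)$ has trace zero for $Z\in V\otimes M_m$.
We denote by $\mathcal C_m$ the scheme-theoretic zero fibre of
\[
\psi\colon V\otimes M_m\to\mathfrak{sl}_m^r,\qquad
Z\mapsto(\beta_a(Z,Z))_a .
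\]

\begin{lemm}\label{cone}
Let $\beta_1,\dots,\beta_r$ be alternating, of rank at least $r(4r+1)$.

{\rm (a)} Let $t\le2r$. Suppose that $e_1,\dots,e_t\in V$ are pairwise
orthogonal for all $\beta_a$, and that the forms $\beta_a(e_s,\cdot)$ are
linearly independent. Then both properties persist when one adds a general
vector orthogonal to $e_1,\dots,e_t$.

{\rm (b)} Over an algebraically closed field, $\mathcal C_m$ is an
integral complete intersection of codimension $r(m^2-1)$, and every fibre
of $\psi$ contains a point at which $\psi$ is a submersion.
\end{lemm}

\begin{proof}
We may assume that $r>0$ and $m>1$. Let $W$ be the span of the $rt$ given
forms. For each nontrivial combination $\beta$ of the $\beta_a$, the
vectors $e$ with $\beta(e,\cdot)\in W$ form a subspace of codimension at
least $r(4r+1)-rt$. The union of these subspaces has codimension at least
$r(4r+1)-rt-(r-1)>rt$. It therefore does not contain a general vector
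annihilated by $W$, which proves (a).

Choose $e_1,\dots,e_{2r+1}$ by (a). Write $Z=\sum_se_s\otimes X_s+Y$, where
$Y$ lies in $V'\otimes M_m$ for a complement $V'$ to the span of the $e_s$.
Then
\[
\beta_a(Z,Z)=\sum_s[X_s,C_{as}]+\beta_a(Y,Y),\qquad C_{as}=\beta_a(e_s,Y),
\]
and the matrices $C_{as}$ are independent coordinates of $Y$. For fixed
$Y$, the map $\psi$ is affine-linear in $X$. The dual of the cokernel of
its linear part consists of those $\xi\in\mathfrak{sl}_m^r$ with
$\sum_a[C_{as},\xi_a]=0$ for all $s$.

For $\xi\ne0$, put $z=\dim\sum_a[M_m,\xi_a]$. Then $z\ge2m-2\ge m$. Each
$\xi_a$ lies in a conjugacy class of dimension $\le z$, so the tuples $\xi$
with a given $z$ form a set of dimension $\le r(z+m)\le2rz$. Each of them
imposes $(2r+1)z$ independent conditions on $Y$. Hence the pairs $(Y,\xi)$
with $\xi\neq0$ form a set of dimension at most $m^2\dim V'-2$, and the
cokernel has dimension $e>0$ only in codimension $\ge e+2$.

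In particular, the linear part is surjective for general $Y$, which gives
the last assertion. The part of $\mathcal C_m$ over the remaining $Y$ has
codimension $>r(m^2-1)$, so it contains no component. The rest of
$\mathcal C_m$ is an affine bundle over an irreducible base. Thus
$\mathcal C_m$ is an irreducible, generically reduced complete
intersection, and hence is integral.
\end{proof}

Consider a finite family of pairs $(\lambda_i,\gamma_i)$, each consisting
of a linear and a bilinear form on a space over an algebraically closed
field. A \emph{relation} is a tuple $(t_i)$ with $\sum t_i\lambda_i=0$. The
family is \emph{of type} $(b,\rho)$ if the relations form a space of
dimension $\le b$, and $\sum t_i\gamma_i$ has rank $\ge\rho$ on
$\bigcap\ker\lambda_i$ for every nonzero relation. This is a constructible
condition on the family.

\begin{lemm}\label{semi}
A family which specializes to a family of type $(b,\rho)$ is of type
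$(b,\rho-2b)$.
\end{lemm}

\begin{proof}
We may assume that the specialization is the reduction map of a valuation
ring. The space of relations reduces to a space of relations of the same
dimension. The space $\bigcap\ker\lambda_i$ reduces to a subspace of
codimension $\le b$ in the corresponding space of the reduced family. Now
scale a nonzero relation so that its reduction is nonzero, and note that
ranks do not increase under reduction.
\end{proof}

\begin{lemm}\label{model}
Let $\beta_1,\dots,\beta_r$ be alternating forms on $V\neq 0$, of rank at
least $4(r+1)(r+N)$, where $N\ge1$. Let $\ell_1,\dots,\ell_c$, with
$0\le c\le N$, be nonzero and pairwise non-proportional linear forms on
$V$, and let $m>\max(c,1)$. Over a suitable algebraically closed extension
field, there is a smooth point $Z\ne0$ of $\mathcal C_m$ with the following
properties.

{\rm (a)} Each $\ell_s(Z)$ has distinct eigenvalues $a_{s1},\dots,a_{sm}$.
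Denote the corresponding projections by $\pi_{si}$.

{\rm (b)} The forms $H\mapsto\tr(\pi_{si}\ell_s(H))$ are nonzero and
pairwise non-proportional on $T_Z\mathcal C_m$.

{\rm (c)} The family on $V\otimes M_m$ consisting of the matrix entries of
the pairs
\begin{equation}\label{old}
\bigl(\beta_a(Z,H)+\beta_a(H,Z),\ \beta_a(H,H')\bigr)
\end{equation}
and of the pairs
\begin{equation}\label{new}
\Bigl(\tr(\pi_{si}\ell_s(H)),\
\sum_{t\ne i}\frac{\tr(\pi_{si}\ell_s(H)\pi_{st}\ell_s(H'))}
{a_{si}-a_{st}}\Bigr)
\end{equation}
is of type $\bigl(r+c^2,\ (m-c)^2-2mc\bigr)$.
\end{lemm}

\begin{proof}
Let $V_1$ be a complement to $\bigcap\ker\ell_s$. Let $V_2$ consist of those
vectors in $\bigcap\ker\ell_s$ which are orthogonal to $V_1$ for all
$\beta_a$. The codimension of $V_2$ is at most $N(r+1)$, so the $\beta_a$
have rank at least $4r^2+6r+2$ on $V_2$. We look for $Z=Z_1+Z_2$ with
$Z_i\in V_i\otimes M_m$.

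Suppose that $c>0$; otherwise take $Z_1=0$. Choose general vectors
$u,v_1,\dots,v_m\in V_1$, and define linear forms on $c$-tuples $b=(b_s)$ by
\[
\varphi_{it}(b)=\sum_sb_s\,\frac{\ell_s(u)^2}{\ell_s(v_i-v_t)},\qquad i\ne t .
\]
The functions $1/\ell_s$ are linearly independent. Therefore, for fixed $i$,
any $c$ of the forms $\varphi_{it}$ are linearly independent. With matrix
units $e_{it}$ and an indeterminate $\delta$, put
\[
Z_1=\sum_iv_i\otimes e_{ii}+\delta\,u\otimes\sum_{i\ne t}e_{it},
\]
and work over an algebraic closure of the field of Laurent series in
$\delta$. Then (a) holds, and $\pi_{si}$ reduces to $e_{ii}$ at $\delta=0$.

Let $(b_{si})$ be a relation among the pairs \eqref{new} alone, with
integral coefficients. Put $\eta_s=\sum_ib_{si}\pi_{si}$, so that
$\sum_s\ell_s(u)\eta_s=0$. For $i\ne t$, the $(i,t)$-entry of $\eta_s$ is
\[
\delta\,(b_{si}-b_{st})\,\ell_s(u)/\ell_s(v_i-v_t)+O(\delta^2).
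\]
Hence the reductions $b_i$ of the tuples $(b_{si})_s$ satisfy
$\varphi_{it}(b_i-b_t)=0$. If $c$ of the tuples $b_t$ vanish, then all of
them vanish. It follows that these relations form a space of dimension
$\le c^2$.

If the reduction is nonzero, then more than $m-c$ of the $b_i$ are nonzero,
and for each of them $\varphi_{it}(b_i)\ne0$ for at least $m-c$ indices $t$.
On $u\otimes M_m$, the bilinear form attached to our relation reduces to
$\sum_{i\ne t}\varphi_{it}(b_i)H_{it}H'_{ti}$. Thus it has rank at least
$(m-c)^2$ on $V_1\otimes M_m$.

By Lemma \ref{cone}, there is $Z_2$ with $\psi(Z_2)=-\psi(Z_1)$ at which
$\psi|_{V_2\otimes M_m}$ is a submersion. We may assume that
$Z=Z_1+Z_2\ne0$. Then $Z$ is a smooth point of $\mathcal C_m$. For every
$H_1\in V_1\otimes M_m$ there is $H_2\in V_2\otimes M_m$ with
$H_1+H_2\in T_Z\mathcal C_m$, and (b) follows.

Finally, take a relation among all the pairs. Write its part \eqref{old}
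as $\sum_a\tr(\xi_a\,\cdot)$, with $\xi_a\in M_m$. Restriction to
$V_2\otimes M_m$ shows that the $\xi_a$ are scalars. This part is then a
relation by itself, and hence so is the part \eqref{new}. The relations
therefore form a space of dimension $\le r+c^2$.

If $\xi\ne0$, restrict the bilinear form to
$T_Z\mathcal C_m\cap(V_2\otimes M_m)$. All the forms \eqref{new} vanish on
this subspace, and its codimension in $V_2\otimes M_m$ is at most $rm^2$. So
the rank is at least $m^2(4r^2+6r+2)-2rm^2\ge m^2$. If $\xi=0$, the value of
the bilinear form on vectors $H_1+H_2$ depends only on their components
$H_1$. These components are subject only to the $mc$ linear conditions in
\eqref{new}, so the rank is at least $(m-c)^2-2mc$.
\end{proof}

We also need the following case of Dixmier's theorem \cite{Di}, which says
that a polynomial vector field on a semisimple Lie algebra annihilating all
invariant polynomials has the form $Y\mapsto[Y,\xi(Y)]$, with $\xi$
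polynomial. Let $\mathcal O$ be the polynomial ring in the entries of a
generic $m\times m$ matrix $Y$. Then the sequence
\begin{equation}\label{dix}
M_m(\mathcal O)\xrightarrow{\ \xi\mapsto[Y,\xi]\ }M_m(\mathcal O)
\xrightarrow{\ b\mapsto(\tr(bY^t))_{0\le t<m}\ }\mathcal O^m
\end{equation}
is exact.

\section{\bf Admissible representations}

In Sections 5--7, $K$ and $\Lambda$ are as in Theorem \ref{theoA}. Put
$\Delta_0=K$, $\Delta_j=E_1\otimes\dots\otimes E_j$ and $N_j=\deg\Delta_j$.
Let $A$ be a finitely presented $K$-algebra with generators
$x_1=x,\ x_2=y,\dots,x_d$. We denote by $\Rep_j(A)\subseteq\Delta_j^d$ the
affine $K$-scheme of homomorphisms from $A$ to $\Delta_j$. It is a closed
subscheme of $\Rep_k(A)$ for $k\ge j$.

Fix a $K$-point $P$ of $\Rep_j(A)$, and put $N=N_j$ and $U=\Delta_j^d$. Let
$\mathcal T$ be the tensor algebra of $U^*$, and let $H\in U\otimes U^*$ be
the canonical element. Evaluating the relations of $A$ at $P+H$ gives
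elements of $\Delta_j\otimes\mathcal T$. Their coordinates generate an ideal
$J_P$ of $\mathcal T$. Every $f\in J_P$ has constant term zero. Its linear
and quadratic parts are a linear and a bilinear form on $U$, and we call
this pair the \emph{jet} of $f$. The same definitions apply over any
extension of $K$.

For $k\ge j$, write $\Delta_k=\Delta_j\otimes E$ and $m=\deg E=N_k/N$. Then
$\Rep_k(A)$ is the scheme of points $P+Z$, with $Z\in U\otimes E$ and
$f(Z)=0$ for all $f\in J_P$. Let $\pr\colon U\to\Delta_j^2$ be the projection
onto the first two coordinates.

\medskip
{\bf Definition 1.} We call $P$ \emph{admissible of level} $j$ if there are
a subspace $V\subseteq U\otimes\Kb$ and an integer $r\ge0$ such that:

(A1) $V$ is the common kernel of the linear parts of some elements of
$J_P\otimes\Kb$. Also, this ideal has elements $f_1,\dots,f_r$ with zero
linear parts, whose quadratic parts restrict on $V$ to forms
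$\beta_1,\dots,\beta_r$ of rank at least $4(r+1)(r+N)$.

(A2) $\dim_P\Rep_k(A)\ge m^2(\dim V-r)+r$ for all $k\ge j$, where $m=N_k/N$.

(A3) $P(x)$ and $P(y)$ generate $\Delta_j$, and $\dim\pr V\ge N^2+r+1$.
\medskip

For example, the point $(0,0)$ is admissible of level $0$ for the free
algebra $K\langle x,y\rangle$, with $V=\Kb^2$ and $r=0$. Admissibility is
preserved under conjugation by units of $\Delta_j$.

\begin{lemm}\label{local}
Let $P$ be admissible of level $j$, and let $k\ge j$.

{\rm (a)} The scheme $\Rep_j(A)$ is smooth at $P$ with tangent space $V$.
The forms $\beta_a$ are alternating, and their span is defined over $K$.
Over $\Kb$, the tangent cone of $\Rep_k(A)$ at $P$ is $\mathcal C_m$. Hence
$P$ lies on a unique component $X_k$ of $\Rep_k(A)$. This component is
geometrically irreducible, of dimension $m^2(\dim V-r)+r$.

{\rm (b)} The set $X_k(K)$ is dense in $X_k$, and $\Delta_k\otimes K(X_k)$
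is a division algebra. At a general point of $X_k$, the images of $x$ and
$y$ generate $\Delta_k$.
\end{lemm}

\begin{proof}
(a) For $k=j$, the tangent cone lies in $V$ by (A1), and it has dimension
$\ge\dim V$ by (A2). It is therefore equal to $V$. The quadrics
$\beta_a(v,v)$ vanish on it, so the $\beta_a$ are alternating.

For any $k$, the tangent cone is a closed subscheme of $\mathcal C_m$. By
Lemma \ref{cone} and (A2), it is all of $\mathcal C_m$. The completed local
ring over $\Kb$ thus has an integral associated graded ring, so it is a
domain. This gives the assertions on $X_k$.

Let $\beta'$ be a Galois conjugate of some $\beta_a$, and take $m>1$. The
$(1,2)$-entry of $\beta'(Z,Z)$ lies in the ideal of $\mathcal C_m$, so it is a
linear combination of entries of the matrices $\beta_a(Z,Z)$. Substituting
$Z=u\otimes e_{11}+v\otimes e_{12}$ shows that $\beta'$ is a combination of the
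$\beta_a$. Thus their span is defined over $K$, and we may take the $\beta_a$
themselves to be defined over $K$.

(b) For $k=j$, density follows from ampleness and generation follows from
(A3). Let $k>j$. By Lemma \ref{cone}(a) and (A3), we can choose $K$-rational
vectors $e_1,e_2\in V$ such that:
\begin{itemize}
\item they are orthogonal for all $\beta_a$;
\item the $2r$ forms $\beta_a(e_i,\cdot)$ are linearly independent;
\item $\pr e_1$ and $\pr e_2$ are linearly independent modulo the
$(N^2-1)$-dimensional space of pairs $([t,P(x)],[t,P(y)])$, $t\in\Delta_j$.
\end{itemize}
Choose generators $a,b$ of $E$. Then $Z=e_1\otimes a+e_2\otimes b$ is a
$K$-point of the tangent cone. It is a smooth point, since $[a,E]+[b,E]$ is
the space of elements of reduced trace zero.

The exceptional divisor of the blow-up of $\Rep_k(A)$ at $P$ is a Cartier
divisor which is smooth at $[Z]$. So the blow-up is smooth at this
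$K$-point, and $X_k(K)$ is dense because $K$ is ample. We also obtain a
formal arc
\begin{equation}\label{arc}
M(\e)=P+\e Z+O(\e^2)
\end{equation}
in $X_k$. A zero divisor in $\Delta_k\otimes K(X_k)$ would specialize to a
zero divisor in $\Delta_k$ at a general $K$-point, so there is none.

It remains to prove that $x$ and $y$ generate $\Delta_k((\e))$ at $M(\e)$.
Intersect the $K((\e))$-algebra they generate with $\Delta_k[[\e]]$, and let
$B$ be the reduction modulo $\e$. Then $B\supseteq\Delta_j$. Let $I$ be the
kernel of $P\colon K\langle x,y\rangle\to\Delta_j$, and let $\partial_i$ denote
differentiation at $P$ in the direction $e_i$. For $f\in I$, dividing
$f(M(\e))$ by $\e$ shows that
$\partial_1f\otimes a+\partial_2f\otimes b\in B$.

The image of $I$ under $(\partial_1,\partial_2)$ is a sub-bimodule of
$\Delta_j^2$. If it were proper, a nontrivial $K$-linear combination of
$\partial_1$ and $\partial_2$ would vanish on $I$. It would then induce a
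derivation of $\Delta_j$, necessarily inner, contrary to the choice of
$e_1,e_2$. Hence $a,b\in B$, and $B=\Delta_k$.
\end{proof}

The construction of the arc \eqref{arc} applies to every nonzero smooth point
$Z$ of $\mathcal C_m$, over any extension of $K$. Note also that, for
$l\ge k\ge j$ and over $\Kb$, the component $X_l$ contains the variety
$X_k^{N_l/N_k}$ of block diagonal representations. Indeed, this variety is
irreducible and passes through $P$.

\begin{lemm}\label{amal}
Let $P$ be admissible of level $j$, let $i\le j$, and let
$\iota\colon\Delta_i\to A$ be a homomorphism such that $P\iota$ is the
inclusion $\Delta_i\subseteq\Delta_j$. Extend $P$ by the identity of
$\Delta_j$ to the amalgamated free product $A'=A*_{\Delta_i}\Delta_j$. Then
the extension is admissible of level $j$.
\end{lemm}

\begin{proof}
Put $t=N_j/N_i$. The map $\Rep_k(A')\to\Rep_k(A)$ is a base change of the map
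of homogeneous spaces $\Hom(\Delta_j,\Delta_k)\to\Hom(\Delta_i,\Delta_k)$. It is
therefore smooth, of relative dimension $m^2(t^2-1)$. In particular, the new
tangent space $V'$ at level $j$ maps onto $V$, with a kernel of dimension
$t^2-1$. Conditions (A1)--(A3) hold for $V'$, with the same $r$ and with the
pullbacks of the forms $\beta_a$.
\end{proof}

\section{\bf Eigenvalues at general representations}

Let $P$ be admissible of level $j$, and let $w\in A$. Denote by $w_k$ the
value of $w$ at the generic point of $X_k$. By Lemma \ref{local}, its minimal
polynomial over $K(X_k)$ is irreducible. Thus $w_k$ is semisimple, and its
eigenvalues are conjugate and have equal multiplicities.

Suppose that $w_k$ is transcendental over $K$ for some $k$, and hence for all
larger $k$. For these $k$, all eigenvalues of $w_k$ are transcendental over
$K$. We call two of them \emph{linked} if they are algebraically dependent
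over $K$; this is an equivalence relation. Let $n_k$ be the number of distinct
eigenvalues, $c_k$ the number of linkage classes, and $d_k$ the transcendence
degree over $K$ of the field generated by the eigenvalues. Put
\[
g_k=c_k-d_k\ge0 .
\]
The eigenvalues are conjugate, so $n_k$ and $c_k$ divide $N_k$.

\begin{lemm}\label{stable}
For all sufficiently large $k$ and all $l\ge k$, we have
\begin{equation}\label{eq:stable}
n_l=mn_k,\qquad c_l=mc_k,\qquad\text{where } m=N_l/N_k .
\end{equation}
When this holds, specialization from the generic point of $X_l$ to the generic
point of $X_k^m$ is bijective on eigenvalues. Moreover, two eigenvalues are
linked if and only if their specializations are linked.
\end{lemm}

\begin{proof}
At the generic point of $X_k^m$ there are $mn_k$ distinct eigenvalues, and they
fall into $mc_k$ classes. Specialization is surjective on eigenvalues, and it
preserves algebraic relations. Hence $n_l\ge mn_k$ and $c_l\ge mc_k$. The
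positive integers $N_k/n_k$ and $N_k/c_k$ are therefore non-increasing in $k$,
so they are eventually constant. When \eqref{eq:stable} holds, the surjections
on eigenvalues and on classes are bijections.
\end{proof}

Where $w$ has $n_k$ distinct eigenvalues, it is semisimple, and the eigenvalues
are regular functions on an \'etale cover. Let $X_k^w$ be the set of smooth
points $M$ of $X_k$ in this locus such that:
\begin{itemize}
\item the differentials of the eigenvalues at $M$ are nonzero and span a space
of dimension $d_k$;
\item two of these differentials are proportional only if the eigenvalues are
linked;
\item for linked $\theta$ and $\theta'$, the irreducible plane curve traced by
$(\theta,\theta')$ is smooth at $(\theta(M),\theta'(M))$.
\end{itemize}
In characteristic zero, a general point of $X_k$ lies in $X_k^w$. Let
$\Pi_\theta$ be the projection belonging to $\theta$. Differentiating
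$(w-\theta)\Pi_\theta=0$ gives
\begin{equation}\label{scalar}
\Pi_\theta\,dw(v)\,\Pi_\theta=d\theta(v)\,\Pi_\theta
\qquad(M\in X_k^w,\ v\in T_MX_k).
\end{equation}

\begin{lemm}\label{general}
Let $P$ be admissible of level $j$. For all sufficiently large $k$, a general
$K$-point $M$ of $X_k$ has the following properties.

{\rm (a)} $M$ is admissible of level $k$, with the same $r$ and with the same
components $X_l$, $l\ge k$.

{\rm (b)} Suppose that $P\in X_j^w$, and that \eqref{eq:stable} holds at all
levels from $j$ on. Let $h$ be the minimal polynomial of $M(w)$. Then
$g_k\le c_j^2$. As a representation of $A/(h(w))$, the point $M$ satisfies
{\rm (A1)} and {\rm (A3)}, with $r+g_k$ in place of $r$, and with the subspace
$V^+\subseteq T_MX_k$ on which the differentials of all eigenvalues vanish.
\end{lemm}

\begin{proof}
We prove both parts together. In (a) put $c=0$ and ignore all statements about
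eigenvalues. In (b) put $c=c_j$, choose representatives
$\theta_1,\dots,\theta_c$ of the linkage classes at $P$, and put
$\ell_s=d\theta_s\in V^*$. Let $m=N_k/N$. We work over algebraically closed
extensions of $K$.

We first attach a family of jets to a point $M\in X_k$. Choose elements of
$J_P$ whose linear parts form a basis of the annihilator of $V$. For each of
these elements $f$, and for $f=f_1,\dots,f_r$, take the matrix entries of
$f(M-P+H)$. They belong to $J_M$. We call their jets the \emph{old} jets.

Next suppose that $w(M)$ is semisimple, with minimal polynomial $h$, and write
\[
w(M+H)=w(M)+w^{(1)}(H)+w^{(2)}(H,H)+\cdots .
\]
Let $\theta$ be an eigenvalue of multiplicity $\mu$, and put
$Q_\theta=\sum_{\theta'\ne\theta}\Pi_{\theta'}/(\theta-\theta')$. By the divided
difference formula, $G=\Pi_\theta h(w(M+H))\Pi_\theta/h'(\theta)$ has linear part
$\Pi_\theta w^{(1)}\Pi_\theta$ and quadratic part
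\[
\Pi_\theta\bigl(w^{(2)}+w^{(1)}Q_\theta w^{(1)}
+\kappa\,w^{(1)}\Pi_\theta w^{(1)}\bigr)\Pi_\theta,
\qquad \kappa=\frac{h''(\theta)}{2h'(\theta)} .
\]
The element $\mu^{-1}\tr(G-\kappa G^2)$ lies in the ideal $J_M$ formed for
$A/(h(w))$, and its jet is
\begin{equation}\label{jet}
\Bigl(\mu^{-1}\tr\bigl(\Pi_\theta w^{(1)}(H)\bigr),\
\mu^{-1}\tr\bigl(\Pi_\theta(w^{(2)}(H,H')+w^{(1)}(H)Q_\theta w^{(1)}(H'))\bigr)\Bigr).
\end{equation}

Choose $Z$ by Lemma \ref{model}, and an arc $M(\e)$ as in \eqref{arc}. By
\eqref{scalar}, the block of $w(M(\e))$ belonging to an eigenvalue $\theta$ of
$w(P)$ is $\theta+\e\,(1\otimes d\theta(Z))+O(\e^2)$. So $w(M(\e))$ has at least
$mn_j=n_k$ distinct eigenvalues. Its minimal polynomial has degree at most
$n_k$, so it is semisimple with exactly $n_k$ eigenvalues. Select the $mc$
eigenvalues $\theta_s+\e a_{si}+O(\e^2)$. For each of them, as $\e\to0$, the
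projection tends to $\Pi_{\theta_s}\otimes\pi_{si}$, and $\e$ times the
corresponding operator $Q$ tends to
$\Pi_{\theta_s}\otimes\sum_{t\ne i}\pi_{st}/(a_{si}-a_{st})$.

Consider the old jets at $M(\e)$, together with the jets \eqref{jet} of the
selected eigenvalues. Divide the jets coming from $f_1,\dots,f_r$ by $\e$, and
then multiply all the bilinear forms of the family by $\e$. These operations do
not change the type of the family, and we can now put $\e=0$. The old jets not
coming from $f_1,\dots,f_r$ become pairs $(\lambda,0)$, where the forms
$\lambda$ are independent and cut out $V\otimes M_m$. On that subspace, the
other jets become \eqref{old} and \eqref{new}, by \eqref{scalar}.

Apply Lemma \ref{semi} twice: first to pass from $\e=0$ to $M(\e)$, and then to
pass from $M(\e)$ to the generic point of the \'etale cover on which the
eigenvalues are defined. By Lemma \ref{model}(c) and constructibility, the
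family at a general $M$ is of type
\begin{equation}\label{type}
\bigl(r+c^2,\ (m-c)^2-2mc-4(r+c^2)\bigr).
\end{equation}

At $\e=0$, the linear parts of the old jets cut out $T_Z\mathcal C_m$, which has
dimension $\dim X_k$, and their relations form a space of dimension $r$. At a
general $M$ they therefore cut out exactly $T_MX_k$, again with $r$ independent
relations. Semicontinuity also gives
\[
\dim\pr T_MX_k\ge\dim\pr T_Z\mathcal C_m\ge m^2(\dim\pr V-r)\ge N_k^2+m^2 .
\]

By Lemma \ref{model}(b), the selected eigenvalues have pairwise
non-proportional differentials. There are $mc=c_k$ of them, so they represent
all the linkage classes. Their differentials cut out $V^+$ in $T_MX_k$ and span
a space of dimension $d_k$. Hence the full family has exactly $r+g_k$
independent relations, and \eqref{type} yields $g_k\le c^2$.

These relations give elements of the ideal with zero linear parts. The rank in
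\eqref{type} grows like $m^2$, while the rank required in (A1) grows at most
linearly in $m$. So (A1) holds for large $k$. Since $d_k\le mN$, we have
$\dim\pr V^+\ge N_k^2+m^2-mN$. Together with Lemma \ref{local}(b), this gives
(A3) for large $k$.

Finally, in case (a), condition (A2) follows from $M\in X_l$, from the formula
for $\dim X_l$, and from the equality $\dim T_MX_k-r=m^2(\dim V-r)$. By Lemma
\ref{local}, $X_l$ is then the unique component through $M$.
\end{proof}

\section{\bf Imposing a minimal polynomial}

To obtain (A2) for the quotient algebra, we must show that many of the
equations $h(w)=0$ are redundant.

\begin{lemm}\label{height}
Let $P\in X_j^w$ be admissible of level $j$, and suppose that
\eqref{eq:stable} holds at all levels from $j$ on. Let $h$ be the minimal
polynomial of $P(w)$. Then, for $k\ge j$ and $m=N_k/N_j$,
\[
\dim_P\Rep_k\bigl(A/(h(w))\bigr)\ \ge\ \dim X_k-c_jm^2+g_k .
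\]
\end{lemm}

\begin{proof}
Let $(S,\mathfrak m)$ be the completed local ring of $\Rep_k(A)\otimes\Kb$ at
$P$. It is a domain, and $\gr S=\Kb[\mathcal C_m]$ by Lemma \ref{local}. Let $Z$
be the tautological element of $V\otimes M_m(\gr S)$. Over $S$, the matrix $w$
is conjugate to a block diagonal matrix, with one block $w_\theta$ for each
eigenvalue $\theta$ at $P$. By \eqref{scalar}, the initial term of
$w_\theta-\theta(P)$ is the block diagonal sum of copies of $d\theta(Z)$.

Fix a linkage class, choose $\theta$ in it, and put $Y=d\theta(Z)$. Lemma
\ref{cone} also applies to $\ker d\theta$, so the entries of $Y$ cut down the
dimension of $\gr S$ by $m^2$. As $\gr S$ is Cohen--Macaulay, they form a
regular sequence. Hence $\gr S$ is a free graded module over the polynomial ring
$\mathcal O$ in these entries. In particular, $Y$ has distinct eigenvalues, and
\eqref{dix} remains exact after tensoring with $\gr S$. It follows that every
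block has at least $m$ distinct eigenvalues. Since $n_k=mn_j$, it has exactly
$m$.

For $\theta'$ linked to $\theta$, the definition of $X_j^w$ gives an invertible
power series $\phi_{\theta'}$ with $\theta=\phi_{\theta'}(\theta')$ near $P$. We
claim that $\phi_{\theta'}$ maps the eigenvalues of $w_{\theta'}$ to eigenvalues
of $w_\theta$.

All these eigenvalues lie in a complete local domain finite over $S$.
Specialize them to the completion of $X_j^m$ at $P$. An eigenvalue $\tau'$ of
$w_{\theta'}$ specializes to the function $\theta'$ on one of the $m$ factors.
By Lemma \ref{stable}, it is linked to the eigenvalue $\tau$ of $w_\theta$ which
specializes to $\theta$ on the same factor. The irreducible polynomial relating
$\tau$ and $\tau'$ also vanishes at $(\theta,\theta')$, so it defines the curve
traced by this pair. That curve is smooth at $(\theta(P),\theta'(P))$. Hence
$\tau=\phi_{\theta'}(\tau')$, as claimed.

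Consider the matrix
\[
a=\bigoplus_{\theta'\text{ linked to }\theta}
\bigl(\phi_{\theta'}(w_{\theta'})-\theta(P)\bigr)\in M_m(S)\otimes M_\nu,
\qquad \nu=N_j/c_j .
\]
It is semisimple with $m$ distinct eigenvalues, and its initial term is
$Y\otimes1$. We show that $a$ is conjugate over $S$ to $z\otimes1$ for some
$z\in M_m(\mathfrak m)$.

Suppose that $a=z\otimes1+b$, where $z$ has initial term $Y$ and the entries of
$b$ lie in $\mathfrak m^i$, $i\ge2$. After changing $z$, we may assume that
$b=\sum_sb_s\otimes t_s$, where $(t_s)$ is a basis of $\mathfrak{sl}_\nu$. The
$\mathfrak m$-adic order is a valuation on $S$. Pass to a complete valued field
over $S$ containing the eigenvalues of $z$. These eigenvalues differ in order
$1$, and $z$ is diagonalized over the valuation ring.

In such a basis, $a$ is conjugate to a block diagonal matrix whose $m$ blocks
agree with the diagonal blocks of $a$ up to terms of order $2i-1>i$. These $m$
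blocks are scalar, because $a$ is semisimple with only $m$ eigenvalues.
Therefore the degree $i$ part $\bar b_s$ of $b_s$ has zero diagonal in an
eigenbasis of $Y$. In other words, $\tr(\bar b_sY^t)=0$ for all $t$.

By \eqref{dix}, $\bar b_s=[Y,\bar\xi_s]$, where $\bar\xi_s$ is homogeneous of
degree $i-1$. Lift $\bar\xi_s$ to $\xi_s\in M_m(\mathfrak m^{i-1})$. Conjugation
by $1+\sum\xi_s\otimes t_s$ then replaces $i$ by $i+1$. The process converges,
which proves the assertion about $a$.

We thus obtain matrices $z_1,\dots,z_c\in M_m(\mathfrak m)$, one for each of the
$c=c_j$ classes. Each of $h(w_{\theta'})$ and
$\phi_{\theta'}(w_{\theta'})-\theta(P)$ is an invertible multiple of
$w_{\theta'}-\theta'(P)$. So the ideal $I$ of $S$ generated by the entries of
$h(w)$ is also generated by the $cm^2$ entries of the $z_s$.

Let $e$ be the height of $I$. There are $e$ linear combinations of these entries
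which extend to a system of parameters of $S$. The ring $S$ is finite over the
power series ring in these parameters, and the partial derivatives extend to the
fraction field of $S$. With respect to them, the differentials of the entries
span a space of dimension $\ge e$.

On the other hand, the differentials of the $cm$ simple eigenvalues of the $z_s$
are combinations of these $cm^2$ differentials, with linearly independent
coefficient vectors. Up to additive constants, these eigenvalues are eigenvalues
of $w_k$, so their differentials span a space of dimension $\le d_k$. Hence
\[
e\le cm^2-cm+d_k=cm^2-g_k .
\]
Since $\dim S/I=\dim X_k-e$, the lemma is proved.
\end{proof}

\begin{prop}\label{step}
Suppose that $A$ has an admissible representation of level $j$, and let
$w\in A$. Then there is an irreducible polynomial $h\in K[t]$ such that
$A/(h(w))$ has an admissible representation of level $>j$.
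\end{prop}

\begin{proof}
Let $P$ be the given representation. Suppose first that $w_k$ is algebraic over
$K$ for every $k$. The field $K$ is algebraically closed in $K(X_k)$, so the
minimal polynomial of $w_k$ over $K(X_k)$ lies in $K[t]$. Being irreducible, it
equals the minimal polynomial $h$ of $P(w)$. Thus $h(w)$ vanishes on every
$X_k$, and $P$ is admissible for $A/(h(w))$. Lemma \ref{general}(a) raises its
level.

Otherwise, by Lemmas \ref{stable} and \ref{general}(a), we may replace $P$ by a
point of higher level so that the hypotheses of Lemma \ref{general}(b) hold.
That lemma shows that the integers $g_k$ are bounded. There are therefore
arbitrarily large $k$ such that $g_l\ge g_k$ for all $l\ge k$. Fix a
sufficiently large such $k$, and a general $K$-point $M$ of $X_k$. The minimal
polynomial $h$ of $M(w)$ is irreducible, because $\Delta_k$ is a division
algebra.

By Lemma \ref{general}(b), $M$ satisfies (A1) and (A3) for $A^+=A/(h(w))$, with
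the data $V^+$ and $r^+=r+g_k$. Note that
\[
\dim V^+-r^+=\dim X_k-d_k-r-g_k=\dim X_k-r-c_k .
\]
By Lemma \ref{general}(a), $M$ is admissible for $A$, so Lemma \ref{height}
applies to it. For $l\ge k$ and $m=N_l/N_k$, we obtain
\[
\dim_M\Rep_l(A^+)\ge m^2(\dim X_k-r)+r-c_km^2+g_l
\ge m^2(\dim V^+-r^+)+r^+ .
\]
This is condition (A2).
\end{proof}

\section{\bf Proofs of Theorems \ref{theoA} and \ref{theoB}}

\begin{proof}[Proof of Theorem \ref{theoA}]
We construct a sequence $A_0\to A_1\to\cdots$ of finitely presented algebras,
admissible representations $P_i$ of $A_i$ of levels $j_0<j_1<\cdots$, and
compatible homomorphisms $\iota_i\colon\Delta_{j_i}\to A_i$ with
$P_i\iota_i=\mathrm{id}$. Start with $A_0=K\langle x,y\rangle$, $j_0=0$ and
$P_0=(0,0)$.

At stage $i$, choose $w\in A_i$. Proposition \ref{step} gives an irreducible
$h$ and an admissible representation $M$ of $A_i/(h(w))$, of some level
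$j_{i+1}>j_i$. By the Skolem--Noether theorem, we may conjugate $M$ so that
$M\iota_i$ is the inclusion. Put
\[
A_{i+1}=\bigl(A_i/(h(w))\bigr)*_{\Delta_{j_i}}\Delta_{j_{i+1}},
\]
and define $P_{i+1}$ by Lemma \ref{amal}. All the algebras $A_i$ are countable.
We can therefore arrange that every element of every $A_i$ has its image chosen
as $w$ at some stage.

Let $R=\varinjlim A_i$. It is nonzero because every $A_i$ is nonzero. Every
element of $R$ is a root of an irreducible polynomial over $K$, so it is either
zero or invertible. Thus $R$ is an algebraic division algebra. The maps
$\iota_i$ embed $\Lambda=\bigcup\Delta_{j_i}$ in $R$, which proves (a).

Let $B$ be a finite-dimensional subalgebra of $R$. As $B$ is finitely presented,
its inclusion lifts to a homomorphism $B\to A_i$ for large $i$. Composition with
$P_i$ embeds the division algebra $B$ in $\Delta_{j_i}$. This proves (b).

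If $B$ contained $x$ and $y$, then for large $i$ the lift would send them to the
generators $x,y$ of $A_i$. By (A3), $B$ would then map onto $\Delta_{j_i}$ for
all large $i$, which is impossible. So $R_0$ is infinite-dimensional.

Finally, let $u\in R$ commute with $x$ and $y$, and let $h$ be its minimal
polynomial. For large $i$, some preimage $u_i\in A_i$ commutes with $x$ and $y$
and satisfies $h(u_i)=0$. By (A3), $P_i(u_i)\in K$. Hence $h$ is linear, and
$u\in K$. This proves (c), and it shows that $R$ and $R_0$ are central.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroA}]
Let the $E_i$ be the algebras $R_p\ne K$. Their degrees are pairwise coprime, so
$\Lambda$ is a division algebra. Take $R$ as in Theorem \ref{theoA}. Condition
(c) of Conjecture \ref{conj} follows from Theorem \ref{theoA}(a) and (b).

An LFD-subalgebra of at most countable dimension is the union of a chain of
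finite-dimensional subalgebras. Each member of the chain embeds in $\Lambda$,
and the Skolem--Noether theorem allows us to make these embeddings compatible.
This gives condition (a).

Let $u\in R$ centralize $\Lambda$. Then $K(u)$ embeds in some $\Delta_j$, so
$[K(u):K]$ divides $N_j$. Also, $\Delta_j\otimes K(u)$ embeds in some $\Delta_k$,
so $[K(u):K]$ divides $N_k/N_j$. These two integers are coprime. Hence $u\in K$,
which is condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
We use the following facts (see \cite{TW}). The field $K$ contains all roots of
unity, and its finite extensions are abelian. For a finite extension $Z/K$, the
group $Z^*/Z^{*p}$ is isomorphic to $v(Z)/pv(Z)$, and has dimension $\tau(p)$
when $\tau(p)$ is finite. A tensor product of symbol algebras $(a_i,b_i)$ of
degree $p$ over $Z$ is a division algebra if and only if the elements $a_i,b_i$
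are independent in $Z^*/Z^{*p}$.

Condition (c) says that $\sigma=\sum_p\lfloor\tau(p)/2\rfloor$ is finite. If
$\sigma=\infty$, then some infinite tensor product of symbol algebras of prime
degrees over $K$ is a division algebra. Since $K$ is ample, Theorem \ref{theoA}
shows that (a) fails. Thus (a) implies (c), and clearly (b) implies (a).

Assume (c), and let $R$ be an algebraic central division $K$-algebra. We use a
centralizer argument of the kind employed in \cite{Ch2,Ch3}. Consider the
finite-dimensional subalgebras $B\subseteq R$ that are tensor products, over
their centre $Z$, of $s\ge0$ symbol algebras of prime degrees. We always have
$s\le\sigma$, so we can choose $B$ with $s$ maximal. The centralizer $C$ of $B$
in $R$ has centre $Z$, and $R$ has finite dimension over $C$.

Suppose that $C\ne Z$. Then $C$ contains a cyclic extension $Z(\alpha)$ of prime
degree $p$, with $\alpha^p\in Z$. By the Skolem--Noether theorem, there is
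$u\in C$ with $u\alpha u^{-1}=\zeta\alpha$, where $\zeta$ is a primitive $p$-th
root of unity. Since $R$ is algebraic, $Z'=Z(u^p)$ is finite over $Z$. The
elements $\alpha$ and $u$ generate a symbol algebra $B'\subseteq C$ with centre
$Z'$. Then $BB'\cong(B\otimes_ZZ')\otimes_{Z'}B'$ has $s+1$ factors, a
contradiction. Hence $C=Z$, and $R$ is finite-dimensional. Countability was not
used in this implication.
\end{proof}

\section{\bf Proof of Theorem \ref{theoC}}

For a field $L$ of characteristic $q$, there is an additive surjection from the
module $\Omega^1_L$ of absolute differentials onto the $q$-torsion of $\Br(L)$,
which sends $a\,dc/c$ to the class of $[a,c)_L$ (see \cite[Sect.~9.2]{GS}). The
first assertion of Theorem \ref{theoC} is trivial when $\Phi$ is finite. In all
other cases it follows from the next lemma.

\begin{lemm}\label{span}
Let $\Phi$ be an infinite field of characteristic $q>0$, and let $L/\Phi$ be a
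finite separable extension. Then the forms $dc/c$, $c\in L^*$, span
$\Omega^1_L$ over $\Phi$.
\end{lemm}

\begin{proof}
Let $W$ be their $\Phi$-span. Fix $b\in\Phi$ and $c\in L$. For all but finitely
many $t\in\Phi^*$, we have
\[
\frac{c^q}{1+t^qc^qb}\,db=t^{-q}\,\frac{d(1+t^qc^qb)}{1+t^qc^qb}\in W .
\]
Let $f$ be a $\Phi$-linear form on $L$ which vanishes on the subspace
$\{u\in L\colon u\,db\in W\}$. Then $t\mapsto f\bigl(c^q/(1+t^qc^qb)\bigr)$ is a
rational function over $\Phi$, regular at $t=0$, with infinitely many zeros. It
is therefore zero, and $f(c^q)=0$. As $f$ was arbitrary, $c^q\,db\in W$.

Since $L/\Phi$ is separable, $L^q$ spans $L$ over $\Phi$, and the forms $db$,
$b\in\Phi$, span $\Omega^1_L$ over $L$. Hence $W=\Omega^1_L$.
\end{proof}

Now apply the first assertion to $\Phi(q)$ in place of $\Phi$. Every
$a\in\Phi(q)$ has the form $\xi^q-\xi$ with $\xi\in\Phi(q)$, so all the algebras
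$[a,c)_L$ are split. Thus $\Br(L)_q=0$ for every finite separable extension
$L/\Phi(q)$. The restriction map on Brauer groups is surjective for a finite
purely inseparable extension, by Hochschild's theorem (see
\cite[Sect.~9.1]{GS}). So the same vanishing holds for all finite extensions of
$\Phi(q)$, and hence, by passing to the direct limit, for all algebraic ones.
This completes the proof of Theorem \ref{theoC}. \qed

\end{document}
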